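# A short proof of the exact thresholds for noisy group testing in the linear regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintze, Krieg, Scheftelowitsch and Zhu determined, up to a factor $1+o(1)$, how many noisy group tests are needed to find all defective items when each item is defective with constant probability. They treated both adaptive and non-adaptive testing and gave efficient algorithms. We give a short, self-contained proof of all four of their theorems. Both lower bounds start from one inequality about deleting a defective item. Both upper bounds follow from one estimate for an explicit grid design.

## 1. The theorem

There are $n$ items. Their statuses $X_1,\dots,X_n$ are independent $\mathrm{Ber}(\alpha)$ variables, and $S=\{i:X_i=1\}$ is the set of *defectives*. A test of a pool $A\subseteq[n]$ returns a bit with law
$$P_0=\mathrm{Ber}(p)\ \text{ if } A\cap S=\emptyset,\qquad P_1=\mathrm{Ber}(q)\ \text{ otherwise},$$
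where $0<p<q<1$. Different tests have independent noise. These are exactly the valid channels of [1], with $p=p_{01}$ and $q=p_{11}$.

A *scheme*, possibly randomized, tests pools $A_1,\dots,A_m$, observes $Y_1,\dots,Y_m$ and outputs a set $\hat S$. It *succeeds* if $\hat S=S$. A *non-adaptive* scheme chooses all pools in advance, while an *adaptive* scheme may use earlier outcomes.

Let $\mathrm{KL}(u\|v)$ be the relative entropy of $\mathrm{Ber}(u)$ with respect to $\mathrm{Ber}(v)$. Put
$$D=\mathrm{KL}(q\|p),\qquad \beta=\max_{u\in[p,q]}\min\{\mathrm{KL}(u\|p),\mathrm{KL}(u\|q)\},\qquad \rho=e^{-\beta},$$
$$\theta_k(a)=1-(1-a)^{k-1}(1-\rho),\qquad W=\max_{k\in\{1,2,\dots\}}\bigl(-k\ln\theta_k(\alpha)\bigr).$$
The last maximum exists because its terms are positive and tend to $0$. The two thresholds are
$$m_{\rm na}=\frac{n\ln n}{W},\qquad m_{\rm ad}=\frac{\alpha\, n\ln n}{D}.$$

**Theorem** ([1, Theorems 1–4]). *Fix $0<p<q<1$ and $\alpha,\varepsilon\in(0,1)$, and let $n\to\infty$.*

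* **(a)** *Every non-adaptive scheme with at most $(1-\varepsilon)m_{\rm na}$ tests succeeds with probability $o(1)$.*
* **(b)** *Some polynomial-time non-adaptive scheme with at most $(1+\varepsilon)m_{\rm na}$ tests succeeds with probability $1-o(1)$.*
* **(c)** *Every adaptive scheme with at most $(1-\varepsilon)m_{\rm ad}$ tests succeeds with probability $o(1)$.*
* **(d)** *Some polynomial-time three-stage adaptive scheme with at most $(1+\varepsilon)m_{\rm ad}$ tests succeeds with probability $1-o(1)$.*

*The bounds in (a) and (c) are uniform over schemes.*

### Previous work

For symmetric noise, Scarlett [2] proved an adaptive lower bound of the right order but with a smaller constant. The sharp theorem is due to Hintze, Krieg, Scheftelowitsch and Zhu [1]. Their proof, the only one we know of, uses more than twenty auxiliary lemmas.

We reuse the following ideas.

* Comparing $S$ with the sets $S\setminus\{i\}$ underlies the adaptive lower bounds of [2] and [1]. The latter also uses convexity.
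* Aldridge [3] combined a correlation inequality with double counting for noiseless tests. Large pools and items of high degree are discarded in [4, 5]. Both devices appear in [1].
* Our non-adaptive decoder uses the decision rule of the algorithm SPOG of [1]. Our adaptive scheme is a simplified variant of their PRESTO, and an earlier three-stage scheme is in [2]. We prove (b) and (d) for these simplified algorithms.
* Pooling along the lines of a grid is classical [7, 8], as is exponential tilting [9].

### What is new

Our contribution is the proof. The table compares it with the arXiv version of [1].

| Part | Proof in [1] | Proof here |
|---|---|---|
| (a) | MAP and genie estimators; a modified experiment and a coupling; greedy selection of distant items; continuity of the threshold | Lemma 1 for the original experiment; moments of one sum over almost all items |
| (b) | A random design with top-up tests; extraction of non-overlapping pools; a collision bound; conditioning on the number of usable pools | An explicit grid and one exponential moment (Lemma 2) |
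| (c) | Added tests; typical configurations; time-uniform concentration for each item | Lemma 1; AM–GM *before* concentration, which leaves a single martingale |
| (d) | Two residual sets; coupled parameter constraints; large-deviation lower bounds; a separate result for sparse instances | One residual set, to which Lemma 2 applies directly |

The proof also gives slightly more. Our schemes are deterministic and use $O(n\log n)$ arithmetic operations. Part (c) holds for every budget $m$ with $(m_{\rm ad}-m)/n\to\infty$.

Besides elementary inequalities, the law of large numbers and the central limit theorem, we use only the following result.

**Harris's inequality** [6]. *If $f_1,\dots,f_j$ are nonnegative increasing functions of a finite family of independent bits, then $\mathbb E\prod_t f_t\ge\prod_t\mathbb E f_t$.*

We write w.h.p. for "with probability $1-o(1)$".

## 2. The channel

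Let $\ell(y)=\ln\bigl(P_1(y)/P_0(y)\bigr)$. The *score* of a list of outcomes is the sum of their $\ell$-values. Note that $\mathbb E_{P_1}\ell=D$ and $\mathbb E_{P_0}e^{\ell}=1$.

On $[p,q]$, the function $\mathrm{KL}(\cdot\|p)$ increases from $0$ and $\mathrm{KL}(\cdot\|q)$ decreases to $0$. So both equal $\beta$ at their crossing point $C\in(p,q)$. For $Q=\mathrm{Ber}(C)$ this gives
$$\mathbb E_Q\ell=\mathrm{KL}(C\|p)-\mathrm{KL}(C\|q)=0.$$
As $s$ runs from $0$ to $1$, the law proportional to $P_0e^{s\ell}$ moves continuously from $P_0$ to $P_1$. Fix $s\in(0,1)$ for which it equals $Q$. Then $s\ell-\ln(Q/P_0)$ is constant, and averaging over $Q$ shows that the constant is $-\beta$. Since $P_1=P_0e^\ell$, we obtain
$$P_x(y)\,e^{(s-x)\ell(y)}=\rho\,Q(y),\quad\text{and hence}\quad \mathbb E_{P_x}e^{(s-x)\ell}=\rho\qquad(x=0,1).\tag{1}$$

Let $\Sigma_g$ be the score of $g$ independent samples. There is a constant $c=c(p,q,\varepsilon)>0$ such that
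$$P_1^{\otimes g}(\Sigma_g\le0)\ \ge\ c\,\rho^{(1+\varepsilon)g}\qquad\text{for all } g\ge0.\tag{2}$$
Indeed, by (1) the left side equals
$$\rho^g\,\mathbb E_{Q^{\otimes g}}\bigl[e^{(1-s)\Sigma_g}\mathbf 1\{\Sigma_g\le0\}\bigr]\ \ge\ \rho^g e^{-\sqrt g}\;Q^{\otimes g}(-\sqrt g\le\Sigma_g\le0).$$
The last probability has a positive limit by the central limit theorem, so (2) holds with $c=1$ for large $g$. The left side of (2) is always positive because $\ell(0)<0$, so decreasing $c$ covers the remaining $g$.

## 3. Lower bounds

It suffices to treat an arbitrary sequence of schemes, one for each $n$; uniformity then follows. By fixing a random seed that does at least as well as the average, we may assume that each scheme is deterministic. By adding tests whose outcomes are ignored, we may assume that it makes exactly $m$ tests.

Call test $t$ *private to* $i$ if $A_t\cap S=\{i\}$. No test is private to two items. For $i\in S$, let $\Lambda_i$ be the score of the tests private to $i$, and put
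$$Z=\sum_{i\in S}e^{-\Lambda_i}.$$

**Lemma 1 (deletion).** *For every deterministic scheme, adaptive or not, and every $z>0$,*
$$\mathbb P(\hat S=S)\ \le\ \mathbb P(Z<z)+\frac{\alpha}{(1-\alpha)z}.$$
*In particular, if $Z\to\infty$ in probability, then the success probability tends to $0$.*

*Proof.* The outcome vector $y$ determines all the pools and the output $\hat S(y)$. The joint law of $(S,Y)$ is
$$\pi(F,y)=\alpha^{|F|}(1-\alpha)^{n-|F|}\prod_{t=1}^m P_{\mathbf 1\{A_t\cap F\ne\emptyset\}}(y_t).$$
Deleting $i$ from $F$ changes only the prior and the factors of the tests private to $i$. Thus
$$\pi(F,y)\,e^{-\Lambda_i(F,y)}=\frac{\alpha}{1-\alpha}\,\pi(F\setminus\{i\},y).$$
Take $F=\hat S(y)$ and sum over $i\in F$ and over $y$:
$$\mathbb E\bigl[Z\,\mathbf 1\{\hat S=S\}\bigr]=\frac{\alpha}{1-\alpha}\sum_y\sum_{i\in\hat S(y)}\pi\bigl(\hat S(y)\setminus\{i\},y\bigr)\le\frac{\alpha}{1-\alpha}.$$
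The inequality holds because the pairs $(\hat S(y)\setminus\{i\},y)$ are distinct. Now apply Markov's inequality. ∎

### Proof of (c)

Let $m\le m_{\rm ad}$, and let $J_t=\mathbf 1\{|A_t\cap S|=1\}$. Then
$$\sum_{i\in S}\Lambda_i=\sum_{t=1}^mJ_t\,\ell(Y_t)\le Dm+M,\qquad\text{where } M=\sum_{t=1}^mJ_t\bigl(\ell(Y_t)-D\bigr).$$
Given $S,Y_1,\dots,Y_{t-1}$, the value of $J_t$ is determined, and $Y_t$ has law $P_1$ if $J_t=1$. The terms of $M$ are therefore bounded martingale differences, and $\mathbb EM^2=O(m)=O(n\ln n)$.

By Chebyshev's inequality, w.h.p. $M\le n^{2/3}$ and $\bigl||S|-\alpha n\bigr|\le n^{2/3}$. On this event the AM–GM inequality gives
$$\ln Z\ \ge\ \ln|S|-\frac1{|S|}\sum_{i\in S}\Lambda_i\ \ge\ \ln(\alpha n)-\frac{Dm}{\alpha n}-o(1)\ =\ \frac D\alpha\cdot\frac{m_{\rm ad}-m}{n}+\ln\alpha-o(1).$$
This tends to infinity whenever $(m_{\rm ad}-m)/n\to\infty$, and in particular when $m\le(1-\varepsilon)m_{\rm ad}$. Lemma 1 completes the proof. ∎

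### Proof of (a)

Now the pools are fixed and $Wm\le(1-\varepsilon)n\ln n$. For $i\in S$, let $g_i$ be the number of tests private to $i$.

**Removing the noise.** Given $S$, the scores $\Lambda_i$ come from fixed disjoint sets of tests, so they are independent. Hence $R=\#\{i\in S:\Lambda_i\le0\}$ is conditionally a sum of independent indicators. Its conditional variance is at most its conditional mean, which by (2) is at least $cH$, where
$$H=\sum_{i\in S}\rho^{(1+\varepsilon)g_i}.$$
Also $Z\ge R$. By Chebyshev's inequality and Lemma 1, it suffices to show that $H\to\infty$ in probability. We do this by bounding $H$ from below by a sum with few dependencies.

**Truncation.** Let $\Delta=\lceil\ln^2n\rceil$, and call a pool *small* if it has at most $\Delta$ items. Let $U$ be the set of items that lie in at most $\Delta^2$ small pools, counted with multiplicity. Counting incidences gives $n-|U|\le m\Delta/\Delta^2=o(n)$.

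Put $B_t=A_t\cap U$ if $A_t$ is small, and $B_t=\emptyset$ otherwise. For $i\in U$ define
$$h_i=\#\{t:\ i\in B_t,\ (B_t\setminus\{i\})\cap S=\emptyset\},\qquad T_i=X_i\,\rho^{(1+\varepsilon)h_i},$$
and let $T=\sum_{i\in U}T_i$. The probability that some pool with more than $\Delta$ items contains exactly one defective is at most $mn(1-\alpha)^\Delta=o(1)$. Outside this event, $g_i\le h_i$ for every $i\in S\cap U$. So $H\ge T$ w.h.p.

**The mean of $T$.** The variable $\rho^{h_i}$ is a product with one factor for each $t$ such that $i\in B_t$. That factor is $1$ if $B_t\setminus\{i\}$ contains a defective, and $\rho$ otherwise. It is increasing in the statuses and has mean $\theta_{|B_t|}(\alpha)$. By Harris's inequality and the definition of $W$,
$$\prod_{i\in U}\mathbb E\rho^{h_i}\ \ge\ \prod_{t:\,B_t\neq\emptyset}\theta_{|B_t|}(\alpha)^{|B_t|}\ \ge\ e^{-Wm}.$$
Since $h_i$ is independent of $X_i$, Jensen's inequality and AM–GM give
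$$\mathbb ET\ \ge\ \alpha\sum_{i\in U}\bigl(\mathbb E\rho^{h_i}\bigr)^{1+\varepsilon}\ \ge\ \alpha|U|\exp\Bigl(-\frac{(1+\varepsilon)Wm}{|U|}\Bigr)\ \ge\ n^{\varepsilon^2-o(1)}.$$

**The variance of $T$.** The variable $T_i\in[0,1]$ depends only on the statuses in
$$N_i=\{i\}\cup\bigcup_{t:\,i\in B_t}B_t\subseteq U.$$
We have $|N_i|\le\Delta^3$, and $j\in N_i$ if and only if $i\in N_j$. So $N_i$ meets $N_j$ for at most $\Delta^6$ indices $j$. For these $j$ we have $\mathrm{Cov}(T_i,T_j)\le\mathbb ET_i$, and for all other $j$ the covariance is zero.

Thus $\mathrm{Var}\,T\le\Delta^6\,\mathbb ET=o\bigl((\mathbb ET)^2\bigr)$. By Chebyshev's inequality, w.h.p. $H\ge T\ge\frac12\mathbb ET$, and this tends to infinity. ∎

## 4. Upper bounds

The *sign rule* declares an item defective if a given statistic $V$ is nonnegative. If the true status is $x$, an error forces $(s-x)V\ge0$. By Markov's inequality,
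$$\mathbb P(\text{error}\mid\text{status }x)\ \le\ \mathbb E\bigl[e^{(s-x)V}\mid\text{status }x\bigr].\tag{3}$$
To *screen* an item, test it alone $r$ times and apply the sign rule to the score. By (1) and (3), screening errs with probability at most $\rho^r$, whatever the status.

Put $\kappa=\max_y e^{|\ell(y)|}$.

**Lemma 2 (grid).** *Let $k,d,r,L$ be positive integers with $kd\le L$. Suppose that $\nu\le kL$ items are independently defective with probability $a$. There is a deterministic non-adaptive scheme with at most $r\nu+dL$ tests whose failure probability is at most*
$$\nu\,\bigl(\theta_k(a)+\kappa k\rho^r\bigr)^d.$$
*Its decoder uses $O(\nu(r+kd))$ arithmetic operations.*

*Proof.* **Design.** Screen every item. Also place the items in distinct cells of the grid $\{0,\dots,k-1\}\times\mathbb Z_L$. For each intercept $v\in\mathbb Z_L$ and each slope $b\in\{0,\dots,d-1\}$, test the pool of items on the line
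$$\{(u,\,v+bu):0\le u<k\},$$
skipping empty pools. Each item lies on $d$ lines, one of each slope.

Lines with slopes $b\ne b'$ share at most one cell. Indeed, common cells in rows $u\ne u'$ would give $L\mid(b-b')(u-u')$, whereas $0<|(b-b')(u-u')|<kd\le L$. So the $d$ pools through an item are disjoint apart from that item.

**Decoder.** Fix an item $i$. For each of its $d$ pools $A$, with outcome $Y_A$, let
$$V_A=\ell(Y_A)\cdot\mathbf 1\{\text{screening declared every item of }A\setminus\{i\}\text{ non-defective}\}.$$
Classify $i$ by applying the sign rule to $\sum_AV_A$.

**Analysis.** Condition on $X_i=x$ throughout. The $d$ variables $V_A$ are then independent, because they depend on disjoint sets of other items and on disjoint sets of tests. Compare $V_A$ with
$$V_A^*=\ell(Y_A)\cdot\mathbf 1\{(A\setminus\{i\})\cap S=\emptyset\}.$$
The event in this indicator has probability at least $(1-a)^{k-1}$. Given that event, $Y_A$ has law $P_x$. So (1) gives $\mathbb Ee^{(s-x)V_A^*}\le\theta_k(a)$.

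We have $V_A=V_A^*$ unless screening errs on some item of $A\setminus\{i\}$, which has probability at most $k\rho^r$. Since $e^{(s-x)V_A}\le\kappa$ always,
$$\mathbb Ee^{(s-x)V_A}\le\theta_k(a)+\kappa k\rho^r.$$
Multiply over the $d$ pools, apply (3), and take a union bound over the items. ∎

In both applications below, $k$ is a constant, $d=O(\ln n)$, and
$$L=\lceil n/k\rceil,\qquad r=\lceil\sqrt{\ln n}\,\rceil.$$
Thus $kd\le L$ for large $n$, $\rho^r\to0$, and screening all items takes $o(n\ln n)$ tests.

### Proof of (b)

Let $k$ attain the maximum defining $W$, so that $\theta_k(\alpha)=e^{-W/k}$. Apply Lemma 2 with $\nu=n$, $a=\alpha$ and $d=\lceil(1+\varepsilon/2)\,k\ln n/W\rceil$. The number of tests is at most $(1+\varepsilon/2+o(1))\,m_{\rm na}$. The failure probability is at most
$$n\bigl(e^{-W/k}+o(1)\bigr)^d=n^{-\varepsilon/2+o(1)}.\qquad∎$$

### Proof of (d)

Use the following three stages.

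1. Screen every item.
2. Test each item that was declared defective alone, a further $\lceil(1+\varepsilon/3)\ln n/D\rceil$ times. *Confirm* it if the score of these tests is at least $\ln n$. Let $K$ be the set of confirmed items.
3. Run the scheme of Lemma 2 on $[n]\setminus K$, with entirely fresh tests, using $k=\lceil6D/(\alpha\beta\varepsilon)\rceil$ and $d=\lceil2\ln n/\beta\rceil$.

Output $K$ together with the items declared defective in stage 3.

**Correctness.** Since $\mathbb E_{P_0}e^\ell=1$, Markov's inequality shows that a non-defective item in stage 2 reaches score $\ln n$ with probability at most $1/n$. So each non-defective item is confirmed with probability at most $\rho^r/n$, and w.h.p. $K\subseteq S$.

Since $\mathbb E_{P_1}\ell=D$, the law of large numbers shows that each defective item is confirmed with probability $1-o(1)$. Consequently
$$a_n:=\mathbb P(X_i=1\mid i\notin K)\to0.$$
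The pairs $(X_i,\mathbf 1\{i\in K\})$ are independent and identically distributed. So, conditionally on $K$, the remaining items are independently defective with probability $a_n$. As $\theta_k(a_n)\to\rho$, Lemma 2 bounds the failure probability of stage 3, for every value of $K$, by
$$n(\rho+o(1))^d=n^{-1+o(1)}.$$

**Number of tests.** Stage 1 uses $o(n\ln n)$ tests. The number of items entering stage 2 is binomial with parameters $n$ and $\alpha+o(1)$, so w.h.p. this stage uses $(1+\varepsilon/3+o(1))\,m_{\rm ad}$ tests. Stage 3 uses at most
$$\Bigl(\frac2{\beta k}+o(1)\Bigr)n\ln n\le(\varepsilon/3+o(1))\,m_{\rm ad}$$
tests. So the total is w.h.p. below $(1+\varepsilon)m_{\rm ad}$. Halting whenever this budget would be exceeded makes the bound hold always, and adds only $o(1)$ to the failure probability. ∎
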